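# A short proof of the excision formula for stuffed maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot, Giacchetto and Merkens proved that stuffed maps satisfy a topological recursion at the level of formal series, with a kernel that counts annular "skins". We give a short, self-contained proof of both of their main theorems, in full generality. When the root edge is erased, we detach the face behind it instead of deleting it. This cuts the surface along a single closed curve, whatever the topology of that face, and yields one quadratic identity. Both theorems follow by inverting its linear part.

## 1. Introduction

**Known results.** Root-edge deletion goes back to Tutte [Tut] and, in higher genus, to Walsh and Lehman [WL]. Eynard showed that the resulting equations are solved by the topological recursion [Eyn, EO]. This was extended to annular faces in [BEO]. Borot [Bor] extended it to stuffed maps, whose faces have any topology, and found an additional "blob" term; see also [BS]. These proofs use analytic continuation.

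Borot, Giacchetto and Merkens [BGM] obtained a stronger result: a recursion between formal series in which every term counts something. Their Theorem A is the recursion, called the excision formula, and their Theorem B computes its kernel. To my knowledge, theirs is the only previous proof.

That proof starts from Tutte's procedure, which deletes the face behind the root edge. For stuffed maps this can leave arbitrarily many components. The resulting recursion therefore has the wrong shape, and a second set of bijections is needed to reorganise it.

**What is new.** The theorems are those of [BGM]; the contribution here is a simpler proof. We use one operation, which leaves at most two components and treats internal faces and other boundaries alike. It gives a formal quadratic loop equation (Lemma 1) that already has the shape of the theorem. The following parts of [BGM] are then unnecessary:

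- the five-case Tutte equation for stuffed maps, with its sums over partitions (Lemma 4.1);
- core maps and their skinning formula (Proposition 4.5);
- the reclassification of cores into three classes, each with its own bijection (§5.1);
- the skinning of pointed discs, and the triple product identity (Lemma A.1).

The proof of Theorem A remains bijective (§5). Theorem B is proved directly for stuffed maps, a case whose details are omitted in [BGM]. No result from the cited papers is used.

**Borrowed ideas.** Skins come from [BGM]. For ordinary maps their layers are the peeling steps of [Bud]. Detaching a face appears in [BGM, §5.1] as a final step applied to certain cores, whereas here it replaces face deletion throughout. That paper also splits Theorem B into positive, negative and constant parts, and notes for ordinary maps that pointed discs can be treated by differentiation. Lemma 1 is a formal counterpart of the analytic quadratic loop equations of [BEO, Bor]. The operator $L$ of §4 is a formal version of the master operator of random matrix theory [BGK].

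## 2. Definitions and statement

Write $\langle F\rangle_x$ for the coefficient of $x^{-1}$ in $F$, and put $I=\{2,\dots,n\}$. Negative powers of $x_i-x$ are expanded in powers of $x/x_i$.

### Maps

A *face* of type $(h;k_1,\dots,k_m)$ is a compact connected oriented surface of genus $h$ bounded by $m$ unordered circles, its *rims*. The $i$-th rim is divided into $k_i$ sides, or is shrunk to a point if $k_i=0$. The degrees $k_i$ are not all zero. A *boundary* is a polygonal face with a root side.

A (stuffed) *map* of type $(g,n)$ consists of $n\ge1$ labelled boundaries $\partial_1,\dots,\partial_n$ and finitely many unlabelled *internal* faces, with all sides glued in pairs to form a connected oriented surface of genus $g$. Its vertices are the glued corners and the rims of degree $0$. Its *complexity* is $2g-2+n$. A *disc* is a map of type $(0,1)$. We also admit the *trivial disc*, which has one vertex, no internal face and a boundary of degree $0$.

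A map has weight $q$ per vertex and $t_{h;k_1,\dots,k_m}$ per internal face, divided by the order of its automorphism group. The variables $t$ are symmetric in the $k_i$, and automorphisms are the structure-preserving permutations of sides and rims. By the orbit–stabiliser formula, we may order or root some rims, provided we divide by the number of ways of doing so.

The series $W_{g,n}(x_1,\dots,x_n)$ counts maps of type $(g,n)$, with a factor $x_i^{-\ell_i-1}$ when $\partial_i$ has degree $\ell_i$. Series of negative genus are zero. We abbreviate
$$w(x)=W_{0,1}(x)=\sum_{\ell\ge0}w_\ell\,x^{-\ell-1},\qquad w_0=q .$$

### Open maps

An *open map* is defined like a map, except that one rooted rim of positive degree, the *free rim*, is left unglued. The vertices of the free rim carry no weight. Gluing a new boundary onto the free rim gives a map, whose type we call the type of the open map. Thus open maps are the maps with one boundary fully glued to a face, called "special" in [BGM].

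Let $R_{g,n}(x,x_I)$ count open maps of type $(g,n)$, with a factor $x^{k-1}$ for a free rim of degree $k$. The formal monodromy and discontinuity are
$$\mathcal M_xW_{g,n}=W_{g,n}+R_{g,n}-\delta_{g,0}\delta_{n,1}\,x,\qquad \mathcal D_xW_{g,n}=\tfrac12\,(W_{g,n}+\mathcal M_xW_{g,n}),$$
where the subscript names the variable that marks the free rim.

If the free rim belongs to a boundary, the open map is a *lone polygon* with two roots, and has type $(0,2)$. Lone polygons contribute
$$\sum_{k\ge1}k\,x^{k-1}x_2^{-k-1}=\frac1{(x_2-x)^2}.$$
Let $\widetilde R_{g,n}$ be $R_{g,n}$ without this contribution.

If the free rim belongs to an internal face, delete that face and replace each of its other rims by a boundary. The resulting connected maps are the *pieces*; a rim of degree $0$ gives a trivial disc. A lone polygon has no pieces.

An open map of type $(g,n)\ne(0,1)$ is *indecomposable* if it has no piece of type $(g,n)$. Let $V_{g,n}(x;x_I)$ count these with the factor $x^k/k$, which amounts to unrooting the free rim. Their contribution to $R_{g,n}$ is then $\partial_xV_{g,n}$.

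### Tubes and skins

To *fill* a rooted rim with a map is to let the rim take the place of the first boundary of that map, root on root. The two degrees must agree. A *tube* is a genus-zero internal face with two distinguished rims, the entrance and the exit, and with all its other rims filled with discs.

Put $[k]=\max(k,1)$ and
$$T_m(\xi_1,\dots,\xi_m)=\sum_{k_1,\dots,k_m}t_{0;k_1,\dots,k_m}\prod_{i=1}^m\frac{\xi_i^{k_i}}{[k_i]}.$$
Genus-zero faces with one rooted rim and discs in all the others are counted by
$$\tau(x)=\sum_{k\ge1}\tau_kx^{k-1}=\sum_{m\ge1}\frac1{(m-1)!}\Big\langle\partial_xT_m(x,\xi_2,\dots,\xi_m)\prod_{i=2}^m w(\xi_i)\Big\rangle_{\xi}.\tag{1}$$
Tubes are counted by the symmetric series
$$O(x,y)=\sum_{k,\ell\ge0}O_{k,\ell}\,x^ky^\ell=\sum_{m\ge2}\frac1{(m-2)!}\Big\langle T_m(x,y,\xi_3,\dots,\xi_m)\prod_{i=3}^m w(\xi_i)\Big\rangle_{\xi}.\tag{2}$$
We write $\mathcal Of(x)=\partial_x\langle O(x,y)f(y)\rangle_y$.

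A *skin* is grown from a boundary, whose unglued sides surround a hole, by a finite and possibly empty sequence of *layers*. A layer turns a rooted hole of degree $\ell\ge1$ into a rooted hole of degree $\ell'\ge1$ in one of three ways.

1. Glue the root side to another side of the hole, and fill one of the two resulting holes with a disc.
2. Glue the root side to a rim of a genus-zero face whose other rims are filled with discs.
3. Glue the root side to the entrance of a tube, fill the resulting hole with a disc, and continue from the exit. The root of the exit is auxiliary and is compensated by a factor $1/\ell'$.

Layers are the elementary skins of [BGM, §4.3]. Vertices on the remaining hole carry no weight, so the total weight of the layers from $\ell$ to $\ell'$ is
$$E_{\ell,\ell'}=2w_{\ell-\ell'-2}+\tau_{\ell'-\ell+2}+\sum_{k\ge1}w_{\ell+k-2}\,k\,O_{k,\ell'},\tag{3}$$
where $w_j=0$ for $j<0$ and $\tau_j=0$ for $j<1$. The series of skins is
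$$S(x_1,x)=\sum_{\ell,\ell'\ge1}\ \sum_{a\ge0}(E^a)_{\ell,\ell'}\;x_1^{-\ell-1}x^{\ell'-1}.\tag{4}$$

To see that (4) is well defined, give $t_{h;k_1,\dots,k_m}$ the degree $\sum k_i$. Every monomial of $E_{\ell,\ell'}$ has degree at least $\ell'-\ell+2$, so every monomial of $(E^a)_{\ell,\ell'}$ has degree at least $\ell'-\ell+2a$. For a given $\ell$ and a given monomial in the $t$'s, only finitely many sequences of layers contribute.

All computations take place in the ring of power series in the $t$'s and the $x_i^{-1}$, with coefficients in $\mathbb Q[q]((x^{-1}))$. The series $R$, $V$, $\tau$ and $\mathcal Of$ lie in this ring, because each monomial bounds the degree of the rim marked by $x$.

### The theorem

Define
$$Q_{g,n}(x,x_I)=(W+\widetilde R)_{g-1,n+1}(x,x,x_I)+\sum_{\substack{h'+h''=g\\ J'\sqcup J''=I}}^{\text{no }(0,1)}W_{h',1+|J'|}(x,x_{J'})\,\mathcal M_xW_{h'',1+|J''|}(x,x_{J''}),$$
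where terms with a factor of type $(0,1)$ are omitted. In the notation of [BGM], the first term is $\mathcal M_yW_{g-1,n+1}(x,y,x_I)|_{y=x}$, except for $(g,n)=(1,1)$, where it is $\mathcal M_y\widetilde W_{0,2}(x,y)|_{y=x}$.

**Theorem** ([BGM, Theorems A and B]).

**(A)** *We have*
$$W_{0,2}(x_1,x_2)=\Big\langle S(x_1,x)\,\frac{w(x)}{(x_2-x)^2}\Big\rangle_x,\tag{5}$$
*and, for $2g-2+n>0$,*
$$W_{g,n}(x_1,x_I)=\big\langle S(x_1,x)\,Q_{g,n}(x,x_I)+W_{0,2}(x_1,x)\,V_{g,n}(x;x_I)\big\rangle_x.\tag{6}$$

**(B)** *We have*
$$S(x_1,x)=\frac{\int^x\mathcal D_yW_{0,2}(x_1,y)\,dy}{-\mathcal D_xW_{0,1}(x)},$$
*where the antiderivative is one half of*
$$N(x_1,x)=2\int_\infty^xW_{0,2}(x_1,y)\,dy+\frac1{x_1-x}+\big\langle W_{0,2}(x_1,y)\,O(y,x)\big\rangle_y-\partial_qw(x_1).\tag{7}$$

Ordinary maps and maps with tubes are obtained by setting the weights of all other faces to zero.

## 3. The loop equation

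Write $F\equiv G$ when $F-G$ has no negative powers of $x$.

**Lemma 1.** *For all $g\ge0$ and $n\ge1$,*
$$x\,W_{g,n}(x,x_I)\equiv(W+\widetilde R)_{g-1,n+1}(x,x,x_I)+\sum_{\substack{h'+h''=g\\ J'\sqcup J''=I}}W_{h',1+|J'|}(x,x_{J'})\,(W+R)_{h'',1+|J''|}(x,x_{J''}),\tag{8}$$
*with no term omitted from the sum.*

*Proof.* Fix $\ell\ge1$. The coefficient of $x^{-\ell}$ on the left counts maps in which $\partial_1$ has degree $\ell$. Write a rooted rim as the word of its sides, starting at the root. Let $\rho$ be the root of $\partial_1$ and $\bar\rho$ the side glued to it. Erase these two sides, keep all other pairs glued, and proceed as follows.

**(a)** If $\partial_1=\rho A\bar\rho B$, replace $\partial_1$ by two boundaries $A$ and $B$. Their degrees add up to $\ell-2$.

**(b)** Otherwise $\partial_1=\rho A$, and $\bar\rho$ lies on a rim $\delta=\bar\rho B$ of another face, internal or not. Let $k$ be the degree of $\delta$. Replace $\partial_1$ by the boundary $AB$, of degree $\ell+k-2$. Keep the other face, replacing $\delta$ by a free copy of it, rooted at the copy of $\bar\rho$.

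An empty boundary word stands for the trivial disc.

In both cases the surface has been cut along one simple closed curve. In (a), it is the core of the annulus that $\partial_1$ becomes when the edge is erased. In (b), it runs parallel to $\delta$ inside the other face. Hence the result is either connected of genus $g-1$, or has two components, one on each side of the curve, whose genera add up to $g$. All weighted vertices and all internal faces are preserved.

These configurations are counted by the coefficient of $x^{-\ell}$ on the right of (8). Case (a) gives the terms containing only $W$, since $x^{-|A|-1}x^{-|B|-1}=x^{-\ell}$. Case (b) gives the other terms, since $x^{-|AB|-1}x^{k-1}=x^{-\ell}$. The connected term has $\widetilde R$ because the free rim does not belong to the new boundary $AB$.

Conversely, each configuration counted on the right comes from exactly one map. In (a), form $\partial_1=\rho A\bar\rho B$. In (b), split the boundary word as $AB$ with $|A|=\ell-1$, put $\partial_1=\rho A$, and replace the free rim by $\bar\rho B$. Then glue $\rho$ to $\bar\rho$. Both directions commute with isomorphisms, so automorphism groups are preserved as well. ∎

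We also need to know how $W_{g,n}$ enters $R_{g,n}$.

**Lemma 2.** *We have $R_{0,1}=\tau$ and $\partial_xV_{0,2}=(x_2-x)^{-2}$. For $(g,n)\ne(0,1)$,*
$$R_{g,n}=\mathcal OW_{g,n}+\partial_xV_{g,n}.$$

*Proof.* Consider an open map of type $(g,n)$ whose free rim lies on an internal face of genus $h$. Absorb into this face all pieces that are discs, and let $e$ be the number of non-free rims that remain. Additivity of the Euler characteristic gives
$$2g-2+n=(2h+e-1)+\sum_{\text{non-disc pieces}}(\text{complexity of the piece}),$$
and every term of the sum is non-negative.

- If $2h+e=0$, the face has genus zero, all pieces are discs, and the type is $(0,1)$.
- If $2h+e=1$, we have a tube whose exit is filled with an arbitrary map of type $(g,n)\ne(0,1)$.
- If $2h+e\ge2$, then $2g-2+n>0$ and every piece has smaller complexity. The open map is indecomposable.

To count the first two kinds, order and root the $m-1$ non-free rims of the face, and divide by $(m-1)!\,[k_2]\cdots[k_m]$. The first kind gives (1). In the second kind the exit has $m-1$ possible positions, which gives $\mathcal OW_{g,n}$ by (2). The list also shows that the only indecomposable open maps of type $(0,2)$ are the lone polygons. ∎

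The third case shows that, for $2g-2+n>0$, the series $V_{g,n}$ is built from face weights and maps of smaller complexity. So (6) is indeed a recursion on $2g-2+n$.

## 4. Proof of the theorem

In this section $S$ and $W_{0,2}$ have arguments $(x_1,x)$ unless indicated otherwise, and $\langle\cdot\rangle$ means $\langle\cdot\rangle_x$. Since $S$ has no negative powers of $x$, the relation $F\equiv G$ implies $\langle SF\rangle=\langle SG\rangle$.

Define
$$Lf=(x-\tau-2w)\,f-w\,\mathcal Of .$$
For $f=\sum_{\ell\ge1}f_\ell\,x^{-\ell-1}$ and $\ell\ge1$, the coefficient of $x^{-\ell}$ in $Lf$ is $f_\ell-\sum_{\ell'}E_{\ell,\ell'}f_{\ell'}$, by (3). Since $\big(\sum_aE^a\big)(1-E)=1$, we get
$$\langle S\,Lf\rangle=f(x_1)\qquad\text{whenever $f$ contains only powers $x^j$ with }j\le-2.\tag{9}$$

### Proof of (A)

Let $(g,n)\ne(0,1)$ and $f=W_{g,n}(x,x_I)$. By Lemma 2, the two terms of the sum in (8) that have a factor of type $(0,1)$ are
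$$f\,(w+\tau)+w\,(f+\mathcal Of+\partial_xV_{g,n}).$$
The other terms on the right of (8) add up to $Q_{g,n}$. Thus (8) reads
$$Lf\equiv Q_{g,n}+w\,\partial_xV_{g,n},\tag{10}$$
and (9) gives
$$W_{g,n}(x_1,x_I)=\langle S\,Q_{g,n}\rangle+\langle S\,w\,\partial_xV_{g,n}\rangle.\tag{11}$$

For $(g,n)=(0,2)$ we have $Q_{0,2}=0$, and (11) is (5). The coefficient of $x_2^{-k-1}$ in (5) is the identity $\langle W_{0,2}\,x^k\rangle=\langle S\,w\,kx^{k-1}\rangle$, valid for all $k\ge0$. By linearity,
$$\langle S\,w\,\partial_xv\rangle=\langle W_{0,2}\,v\rangle\qquad\text{whenever $v$ has no negative powers of }x.\tag{12}$$
Taking $v=V_{g,n}$ turns (11) into (6). ∎

### Proof of (B)

Put
$$P=S\,(x-\tau-2w)-\big\langle W_{0,2}(x_1,y)\,O(y,x)\big\rangle_y .$$
For any $f$, identity (12) with $v=\langle O(x,y)f(y)\rangle_y$ shows that
$$\langle Pf\rangle=\langle S\,Lf\rangle .$$
Three choices of $f$ now determine $P$.

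First take $f=x^{-k-1}$ with $k\ge1$. By (9), the coefficient of $x^k$ in $P$ is $x_1^{-k-1}$.

Next take $f=x^{k-1}$ with $k\ge1$. Then $\mathcal Of=0$ and $Lf\equiv-2w\,x^{k-1}$. By (12), the coefficient of $x^{-k}$ in $P$ is $-\frac2k\langle W_{0,2}\,x^k\rangle$. Hence
$$P=\frac1{x_1-x}+2\int_\infty^xW_{0,2}(x_1,y)\,dy+C,$$
where $C$ does not depend on $x$.

Finally take $f=\partial_qw$, whose leading term is $x^{-1}$. For discs, (8) reads $xw\equiv w(w+\tau)$. Formulas (1) and (2) give $\partial_q\tau=\mathcal Of$, so differentiating in $q$ yields $Lf\equiv0$. Therefore
$$0=\langle Pf\rangle=\partial_qw(x_1)+C .$$

Comparing with (7), we have proved
$$S\,(x-\tau-2w)=N .$$
By Lemma 2, $x-\tau-2w=-2\mathcal D_xW_{0,1}$ and
$$\partial_xN=2W_{0,2}(x_1,x)+R_{0,2}(x,x_1)=2\mathcal D_xW_{0,2}.$$
The series $x-\tau-2w$ is invertible, because at $t=0$ it is a Laurent series in $x^{-1}$ with leading term $x$. Dividing by it proves (B). ∎

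## 5. Remarks

**The bijection.** The proof of (A) involves no cancellation. In coefficients, (10) says
$$f_\ell=\sum_{\ell'}E_{\ell,\ell'}f_{\ell'}+[x^{-\ell}]\,Q_{g,n}+[x^{-\ell}]\,w\,\partial_xV_{g,n},$$
which sorts maps by the outcome of the operation in Lemma 1. Inverting $1-E$ means repeating that operation for as long as it removes a layer. This stops, because each step erases an edge.

The removed layers form the skin, and the last step turns the skin into a pair of pants. Its complement is either counted by $Q_{g,n}$, or consists of a disc and an indecomposable open map. In the second case, put the disc back into its leg of the pants. This gives an annulus, and (12), which is the same procedure in type $(0,2)$ read backwards, says that every annulus arises with its correct weight. This is the blob term.

We thus recover the pair-of-pants excision of [BGM], up to the rerooting convention. As there, an auxiliary root is chosen at the exit of each tube. For ordinary maps no such choice occurs.

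**Normalisations.** We have dropped the asterisks of [BGM]. The powers of $q$ and $x$ in our $R$ and $V$ are those of the explicit formulas in [BGM, Lemmas 5.6–5.8]: vertices of the free rim are not weighted, and $V$ carries $x^k$. As printed, Definitions 5.1 and 5.2 there weight these vertices and put $x^{k-1}$ in $V$. The explicit formulas are the ones the theorem requires. For example, the coefficient of $t_{1;1}\,x_1^{-2}$ in $W_{1,1}$ is $q$, and $W_{0,2}=q\,x_1^{-2}x^{-2}+\cdots$, so (6) needs $V_{1,1}=t_{1;1}\,x+\cdots$.

## References

- [BEO] G. Borot, B. Eynard, N. Orantin, *Abstract loop equations, topological recursion, and applications*, arXiv:1303.5808.
- [BGK] G. Borot, A. Guionnet, K. K. Kozlowski, *Large-N asymptotic expansion for mean field models with Coulomb gas interaction*, arXiv:1312.6664.
- [BGM] G. Borot, A. Giacchetto, L. Merkens, *A bijective topological recursion for maps*, arXiv:2608.00117.
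- [Bor] G. Borot, *Formal multidimensional integrals, stuffed maps, and topological recursion*, arXiv:1307.4957.
- [BS] G. Borot, S. Shadrin, *Blobbed topological recursion: properties and applications*, arXiv:1502.00981.
- [Bud] T. Budd, *The peeling process of infinite Boltzmann planar maps*, arXiv:1506.01590.
- [EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007), 347–452.
- [Eyn] B. Eynard, *Counting Surfaces*, Birkhäuser, 2016.
- [Tut] W. T. Tutte, *On the enumeration of planar maps*, Bull. Amer. Math. Soc. 74 (1968), 64–74.
- [WL] T. R. S. Walsh, A. B. Lehman, *Counting rooted maps by genus I*, J. Combin. Theory Ser. B 13 (1972), 192–218.
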